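\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title{The countable set-homogeneous graphs and oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure is set-homogeneous if isomorphic finite substructures always lie in one orbit of its automorphism group. We classify the countable set-homogeneous graphs and oriented graphs. Apart from the homogeneous ones, they are a circular graph $R(3)$ and its complement, the directed pentagon, and the oriented graphs $T(4)$ and $R_n$ of Gray, Macpherson, Praeger and Royle. In particular every countable set-homogeneous tournament is homogeneous, which answers a question of those authors. The proof rests on a criterion for homogeneity which applies to binary structures with any finite number of relations.
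\end{abstract}

\maketitle

\section{Introduction}

A countable relational structure $M$ is \emph{homogeneous} if each isomorphism between finite substructures is the restriction of an automorphism, and \emph{$k$-homogeneous} if this holds for substructures of size $k$. A group $G\leq\Aut(M)$ acts \emph{set-homogeneously} if any two isomorphic finite substructures lie in the same $G$-orbit on subsets, and $M$ is \emph{set-homogeneous} if $\Aut(M)$ acts in this way. The countable homogeneous graphs, tournaments and oriented graphs are known, by theorems of Lachlan and Woodrow \cite{LW}, Lachlan \cite{L} and Cherlin \cite{Ch} respectively.

For finite graphs and digraphs the weaker notion is also well understood. Ronse \cite{R} proved that the two notions agree for finite graphs, and Enomoto \cite{E} found a direct argument. Li, Yin and Zhou \cite{LYZ} have recently shown that they still agree when both are restricted to subgraphs of at most a given size. Gray, Macpherson, Praeger and Royle \cite{GMPR} listed the finite set-homogeneous digraphs.

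In the infinite case the known results assume that homogeneity fails on a very small set. Droste, Giraudet, Macpherson and Sauer \cite{DGMS} treated graphs in which it fails on at most three vertices, and \cite{GMPR} treats oriented graphs in which it fails on two. There are results of a similar kind for hypergraphs in \cite{AHM}. Set-homogeneous tournaments were shown in \cite[Section 7]{GMPR} to be $k$-homogeneous for $k\leq4$, and Problem 1 of that paper asks whether one can fail to be homogeneous. The general classification was left open in both \cite{DGMS} and \cite{GMPR}. We carry it out here.

\bigskip\noindent
\textbf{Definitions.}
\begin{itemize}
\item[(a)] Following \cite{GMPR}, an \emph{a-digraph} is an oriented graph, that is, a set with an irreflexive antisymmetric relation $\to$. An \emph{s-digraph} may have undirected edges as well. Substructures are always induced. We write $\overline{K}_n$ for an independent set of size $n\leq\aleph_0$, and $U[V]$ for the result of replacing each vertex of $U$ by a copy of $V$.
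\item[(b)] Up to complementation, the graph $R(3)$ is defined on a countable dense subset of the unit circle with no two points at angle $2\pi/3$, by joining points whose angle exceeds $2\pi/3$.
\item[(c)] The a-digraph $T(4)$ is defined on a countable dense subset of the unit circle with no two points at angle $\pi/2$ or $\pi$, by putting $y\to x$ when $\pi/2<\arg(y/x)<\pi$.
\item[(d)] For $2\leq n\leq\aleph_0$, split $\QQ$ into $n$ dense parts. The a-digraph $R_n$ has $x\to y$ when $x<y$ and $x,y$ lie in different parts. The directed $n$-cycle is denoted $D_n$.
\end{itemize}

In our main theorem, `countable' includes `finite'.

\begin{theorem}\label{main}\
\begin{enumerate}[(i)]
\item A countable graph is set-homogeneous if and only if it is homogeneous or is isomorphic to $R(3)$ or its complement.
\item A countable a-digraph is set-homogeneous if and only if it is homogeneous or is isomorphic to $D_5$, to $T(4)$, or to $R_n$ for some $2\leq n\leq\aleph_0$.
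\end{enumerate}
\end{theorem}

Together with \cite{LW} and \cite{Ch} this gives explicit lists. It removes the finiteness hypothesis from \cite[Theorem 1.1(i),(ii)]{GMPR}, and the hypothesis that $2$-homogeneity fails from \cite[Theorem 1.4]{GMPR}. Using \cite{L}, we obtain the answer to \cite[Problem 1]{GMPR}.

\begin{corollary}
Every countable set-homogeneous tournament is homogeneous. Thus it is a single vertex, $D_3$, $(\QQ,<)$, the dense local order, or the random tournament.
\end{corollary}

The earlier classification results on which the proof of Theorem~\ref{main} depends are the following.

\begin{fact}\label{known}\
\begin{enumerate}[(i)]
\item Finite set-homogeneous graphs are homogeneous \cite{R,E}. There is exactly one finite a-digraph which is set-homogeneous and not homogeneous, namely $D_5$ \cite[Theorem 1.1(ii)]{GMPR}.
\item The countably infinite set-homogeneous graphs which fail to be $k$-homogeneous for some $k\leq3$ are exactly $R(3)$ and its complement \cite{DGMS}.
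\item The countably infinite set-homogeneous a-digraphs which are not $2$-homogeneous are exactly $T(4)$ and the $R_n$ \cite[Theorem 1.4, Lemma 6.1]{GMPR}.
\end{enumerate}
\end{fact}

The task is therefore to exclude a failure of homogeneity which first appears on a large set. We do so by a general criterion which involves only four vertices at a time.

By a \emph{binary structure} we mean a set in which each ordered pair of distinct vertices has one of finitely many colours $\rho(x,y)$, where $\rho(y,x)=\rho(x,y)^*$ for a fixed involution $*$ on the colours. A colour $r$ is \emph{symmetric} if $r=r^*$. Graphs, a-digraphs and s-digraphs are binary structures with at most two, three and four colours respectively.

A \emph{triple of colour $r$} is a triple $(b,y,c)$ of distinct vertices with $\rho(b,y)=\rho(c,y)=r$. A \emph{witness} for it is a fourth vertex $z$ with
\[
\rho(z,b)=\rho(z,c)\neq\rho(z,y).
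\]
The triple is \emph{tight} if it has only finitely many witnesses.

\begin{theorem}\label{criterion}
Let $M$ be a countably infinite binary structure on which $G\leq\Aut(M)$ acts set-homogeneously. Suppose that for each colour $r$, at least one of $r,r^*$ is not the colour of a tight triple. Then every isomorphism between finite substructures of $M$ extends to an element of $G$.
\end{theorem}

\begin{notation}
From now on, unless stated otherwise, $M$ is a countably infinite binary structure and $G$ acts set-homogeneously on it. We use basic model theory as in \cite{TZ}. The group $G$ has finitely many orbits on each $M^n$. Naming these orbits by relation symbols gives an $\omega$-categorical structure whose types are the $G$-orbits. The terms \emph{type}, \emph{elementary} and \emph{indiscernible} refer to this expansion, whereas \emph{isomorphism} and \emph{embedding} refer only to $\rho$.

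Let $\MM$ be an $\aleph_1$-saturated, strongly $\aleph_1$-homogeneous elementary extension of the expansion. Set-homogeneity says that there is an elementary bijection between any two isomorphic finite subsets of $\MM$. A sequence is \emph{totally indiscernible} over $A$ if each permutation of it, extended by the identity on $A$, is elementary.

A vertex $z\notin X$ is \emph{constant}, or \emph{injective}, on $X$ if the function $\rho(z,\cdot)$ is so on $X$. It \emph{distinguishes} $x$ and $x'$ if it is not constant on $\{x,x'\}$. `Almost all' means `all but finitely many'. We often use Ramsey's theorem, including its bipartite form: if $X,Y$ are disjoint infinite sets, then $\rho$ is constant on $X'\times Y'$ for some arbitrarily large finite $X'\subseteq X$ and $Y'\subseteq Y$.
\end{notation}

Theorem~\ref{criterion} is proved in Section 2. We start with a non-elementary isomorphism and enlarge its domain until every automorphism of the domain is elementary. Passing to a more rigid superset is the idea behind local rigidity in \cite[Section 6]{DGMS} and \cite[Section 7]{GMPR}. The additional difficulty here is that the isomorphism has to be extended as well, without homogeneity being available. Sections 3--5 analyse tight triples in graphs and a-digraphs. Neither \cite{LW} nor \cite{Ch} is used in our arguments.

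\section{Proof of Theorem~\ref{criterion}}

In this section we work in $\MM$. Two distinct vertices of a set $V$ are \emph{twins} in $V$ if no other vertex of $V$ distinguishes them. The \emph{twin classes} of $V$ are the connected components of this relation. Their structure is standard.

\begin{lemma}\label{twins}
A twin class $C$ with $|C|\geq2$ is of one of the following kinds.
\begin{enumerate}[(a)]
\item Any two vertices of $C$ are twins, and all pairs in $C$ have the same symmetric colour.
\item The twin pairs in $C$ have non-symmetric colours and, if $C$ is finite, one such colour linearly orders $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x,y$ are twins, $y,z$ are twins and $x\neq z$, then $\rho(x,y)=\rho(x,z)=\rho(y,z)$. Hence along a path $x_1,\dots,x_n$ of twins all the colours $\rho(x_i,x_j)$ with $i<j$ are equal. If this colour is symmetric, then $x,z$ above are twins, and (a) follows. Otherwise there is no cycle of twins. Nor can $y$ have three twins $x,z,z'$, as then $\rho(y,z)=\rho(x,y)=\rho(y,z')=\rho(z,y)$. So $C$ is a path, and (b) holds.
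\end{proof}

A \emph{strand of colour $r$ over $A$} is a sequence $X=(x_i:i\in\mathbb N)$ of distinct vertices outside $A$ such that $\rho(x_i,x_j)=r$ for $i<j$, and each vertex of $A$ is constant on $X$. When $r$ is symmetric we disregard the enumeration, and call $X$ \emph{reduced} if it is a whole twin class of $A\cup X$.

\begin{lemma}\label{strand}
Let $X$ be a strand of colour $r$ over a finite set $A$.
\begin{enumerate}[(i)]
\item If $r$ is not symmetric, then $X$ is indiscernible over $A$.
\item If $r$ is symmetric and $X$ is reduced, then each finite subset of $X$ lies in a sequence, indexed by $\QQ$, which is indiscernible over $A$ and is a reduced strand of colour $r$ over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ramsey's theorem and compactness there is a sequence $I$ indexed by $\QQ$, indiscernible over $A$, which has the same colours as $X$, both internally and to $A$. Take $X'\subseteq I$ and $X''\subseteq X$ of the same finite size, greater than $|A|+1$. There is an elementary bijection $g:A\cup X'\to A\cup X''$. Write $g=f\pi$, where $f$ is the isomorphism which fixes $A$ pointwise and is increasing on $X'$, and $\pi\in\Aut(A\cup X')$.

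The twin class $C$ of $A\cup X'$ containing $X'$ is the only one of size greater than $|A|$, so $\pi(C)=C$. In (i), $\pi$ fixes $C$ pointwise by Lemma~\ref{twins}. In (ii), $C=X'$. In both cases $g(X')=X''$ and $g(A)=A$. Extend $g$ to an automorphism of $\MM$. Then $g(I)$ is indiscernible over $A$ and contains $X''$, in its given order in case (i). In case (ii), $g(I)$ has the same colours as $X$, since they share two vertices. Both assertions follow.
\end{proof}

\begin{lemma}\label{total}
Let $r$ be symmetric, and let $I$ be an indiscernible sequence indexed by $\QQ$ whose pairs have colour $r$. Suppose that some increasing triple $(a,m,c)$ from $I$ has a witness $z$. Then every strand of colour $r$ over a finite set $A$ is totally indiscernible over $A$.
\end{lemma}

\begin{proof}
Consider the following property of a set $J$.
\begin{itemize}
\item[$(\dagger)$] There are colours $p\neq s$ such that, for each $x\in J$, some vertex $z_x\notin J$ has colour $s$ to $x$ and colour $p$ to the rest of $J$.
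\end{itemize}

\noindent\emph{Claim 1.} Let $J$ be a sequence as in the conclusion of Lemma~\ref{strand}(ii). If $J$ satisfies $(\dagger)$, then it is totally indiscernible over $A$.

\smallskip
Let $F\subseteq J$ be finite, and put $A'=A\cup F\cup\{z_x:x\in F\}$. Then $J\setminus F$ is a strand over $A'$. To see that it is reduced, take $u\in J\setminus F$ and $x\in F$. No vertex of $A$ is a twin of $u$; the vertex $z_x$ distinguishes $x$ from $u$; and $z_x$, unlike $u$, is not constant on $J\setminus\{u\}$. By Lemma~\ref{strand}(ii), all vertices of $J\setminus F$ have the same type over $A\cup F$. Apply this to vertices just below and just above a member of $F$. It shows that interchanging two consecutive entries of an increasing tuple from $J$ preserves its type over $A$. This proves the claim.

\medskip\noindent\emph{Claim 2.} $I$ is totally indiscernible over $\varnothing$.

\smallskip
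Clearly $z\notin I$. It has some colour $p$ to infinitely many terms below $a$, and some colour $q$ to infinitely many terms above $c$. By indiscernibility and saturation, an assignment of colours to the terms of $I$ is realised by some vertex whenever each finite part of it occurs, in the same order, in the assignment given by $z$. If $p=q$, this yields $(\dagger)$, with $s$ one of $\rho(z,a)$ and $\rho(z,m)$, and Claim 1 applies.

Suppose $p\neq q$, and fix $n\geq1$. Choose finite subsets
\[
J_{-n}<\dots<J_{-1}<J_0=\{a,m,c\}<J_1<\dots<J_n
\]
of $I$, where the $J_i$ with $i\neq0$ have distinct sizes, all greater than $2n+3$. For $-n\leq i<n$ choose $w_i$ with colour $p$ to $J_j$ for $j\leq i$, and colour $q$ to $J_j$ for $j>i$. Choose $z'$ which agrees with $z$ on $J_0$, and has colour $p$ to $J_j$ for $j<0$ and $q$ to $J_j$ for $j>0$. Let $W$ consist of the sets $J_i$, the vertices $w_i$, and $z'$.

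As $a,c$ are twins in $W$, there is an elementary bijection $g:W\setminus\{c\}\to W\setminus\{a\}$. In both these sets the $J_i$ with $i\neq0$ are twin classes, and there are just $2n+3$ other vertices. So $g(J_i)=J_i$ for $i\neq0$. Among the other vertices, only those of $J_0$ are constant on $J_{-n}\cup J_n$. Hence $g$ maps $\{a,m\}$ to $\{c,m\}$. Each of these pairs is distinguished by $z'$ alone, so $g(z')=z'$, and therefore $g(a)=c$ and $g(m)=m$. Restrict $g$ to $a$, $m$ and one vertex from each other $J_i$. We see that interchanging the middle entries of an increasing $(2n+2)$-tuple from $I$ preserves its type. As $n$ is arbitrary, the claim follows.

\medskip
By Claim 2 and set-homogeneity, every bijection between finite sets whose pairs all have colour $r$ is elementary. Now $z$ has one colour to infinitely many terms of $I$, and a different colour to some term. So, by saturation, every strand of colour $r$ satisfies $(\dagger)$.

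Finally let $X$ be a strand of colour $r$ over a finite set $A$. Transferring from $A$ to $X$ the rest of the twin class of $X$, we may assume that $X$ is reduced. The result now follows from Lemma~\ref{strand}(ii) and Claim 1.
\end{proof}

\subsection*{Proof of Theorem~\ref{criterion}}
No tight triple has a symmetric colour. So by Lemmas~\ref{strand} and~\ref{total}, a strand over any set is indiscernible over that set, and totally indiscernible if its colour is symmetric.

A \emph{frame} is a set $V$ with a partition $V=U\cup X_1\cup\dots\cup X_t$, where $t\geq0$, $U$ is finite, and each $X_i$ is a strand over $V\setminus X_i$. It is \emph{bad} if some embedding $f:V\to\MM$ is not elementary. In this case $f$ remains non-elementary when the $X_i$ are replaced by infinite subsequences, because the strands of both $V$ and $f(V)$ are indiscernible. Two vertices of $U$ are \emph{separated} if the vertices of some $X_i$ distinguish them.

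Suppose the theorem is false. Then there is a bad frame, with $t=0$. Among all bad frames choose one with $|U|$ least and, subject to this, with fewest unseparated pairs in $U$. Let $f$ be a non-elementary embedding of it.

\medskip\noindent\textbf{Case 1:} \emph{Some distinct $b,y\in U$ are not separated.}

\smallskip
Interchanging $b$ and $y$ if necessary, we may assume that no tight triple has colour $\rho(b,y)$. By minimality of $|U|$, the map $f$ is elementary on $V\setminus\{b\}$. After composing with an automorphism of $\MM$, we may assume that it fixes $V\setminus\{b\}$ pointwise. Then $c=f(b)$ lies outside $V$, and $(b,y,c)$ is a triple of colour $\rho(b,y)$. Its witnesses form an infinite definable set, so infinitely many of them realise a single type over $V\cup\{c\}$. Among these there is a strand $Y$ over $V\cup\{c\}$.

Shrink each $X_i$ so that the vertices of $Y$ are constant on it. Then $V\cup Y$ is a frame. As no vertex of $Y$ distinguishes $b$ from $c$, extending $f$ by the identity on $Y$ gives an embedding, so this frame is bad. But now $b$ and $y$ are separated, contrary to our choice.

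\medskip\noindent\textbf{Case 2:} \emph{All pairs in $U$ are separated.}

\smallskip
Let $X_i^0$ consist of the first $2^iN$ terms of $X_i$, and put $V_0=U\cup X_1^0\cup\dots\cup X_t^0$. Choose $N>|U|$ so large that $f$ is not elementary on $V_0$. By set-homogeneity there is $\pi\in\Aut(V_0)$ such that $f\pi$ is elementary.

Call a twin class of $V_0$ \emph{large} if it contains some $X_i^0$. Its size is then $N\sum_{i\in S}2^i+e$ with $0\leq e<N$, where the non-empty sets $S$ for different large classes are disjoint. All other classes have size less than $N$. Hence $\pi$ fixes each large class $C$ setwise.

If $C$ is of kind (b), then $\pi$ fixes it pointwise. If $C\supseteq X_i^0$ is of kind (a), then $C\cup X_i$ is a strand of symmetric colour over $V_0\setminus C$, so every permutation of $V_0$ supported on $C$ is elementary. Composing $\pi$ with such permutations, we may assume that it fixes every $X_i^0$ pointwise. Since all pairs in $U$ are separated, $\pi$ is then the identity. So $f$ is elementary on $V_0$, a contradiction. \qed

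\section{Preliminaries on graphs and a-digraphs}

From here on $G=\Aut(M)$. Throughout Sections 3--5, until the proof of Theorem~\ref{main} itself, we assume the following.

\begin{itemize}
\item[(A)] $M$ is a countably infinite graph or a-digraph which is connected, set-homogeneous and $2$-homogeneous. If $M$ is a graph, its complement is connected. If $M$ is an a-digraph, it is not of the form $T[\overline K_n]$ with $T$ a tournament and $n\geq2$.
\end{itemize}

In a graph we read $x\to y$ as adjacency. In an a-digraph, `adjacent', `neighbour' and `connected' ignore the direction of arcs. We write $x\parallel y$, and call $x,y$ \emph{independent}, if they are distinct and non-adjacent. The sets of out-neighbours and in-neighbours of $v$ are $\Gamma(v)$ and $\Gamma^*(v)$. The set of vertices independent of every member of $A$ is $\Lambda(A)$, and the set of vertices distinguishing $u$ and $v$ is $D(u,v)$.

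A \emph{chain} is a sequence with $x_i\to x_j$ for $i<j$. A set is \emph{multipartite} if `equal or independent' is an equivalence relation on it. A graph satisfying (A) is not multipartite.

The algebraic closure $\acl(A)$ of a finite set $A$ is the union of the finite orbits of its pointwise stabiliser, and is finite. By $\omega$-categoricity, countable indiscernible sequences may be taken inside $M$. Since $G$ has finitely many orbits on triples, we can fix $d$ such that every tight triple has at most $d$ witnesses.

\begin{lemma}\label{acl}\
\begin{enumerate}[(i)]
\item For finite $A$, whether $v\in\acl(A)$ depends only on the isomorphism types of $A$ and $A\cup\{v\}$. If $A\cup\{u\}\cong A\cup\{v\}$ and $v\in\acl(A\cup\{u\})$, then these two sets have the same algebraic closure.
\item Let $N$ be $M$, $\Gamma(v)$ or $\Gamma^*(v)$. If $N$ has finite out-degree or finite in-degree, then its connected components are finite. In particular $\Gamma(v)$ and $\Gamma^*(v)$ are infinite.
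\item If $M$ is not multipartite, then $\Lambda(v)$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By set-homogeneity, $|\acl(A)|$ depends only on the isomorphism type of $A$. Also $v\in\acl(A)$ if and only if $|\acl(A\cup\{v\})|=|\acl(A)|$. Both statements follow.

(ii) Take $A=\varnothing$ or $A=\{v\}$, as appropriate. By (i), the finite set $\acl(A\cup\{u\})$ does not change as $u$ ranges over a component of $N$.

(iii) There are $u\parallel v\parallel w$ with $u,w$ adjacent. So every adjacent pair has a common non-neighbour, and the graph of $\parallel$ has diameter two. As $M$ is infinite, this graph cannot have finite degree.
\end{proof}

\begin{lemma}\label{differ}
Let $H\leq G$ preserve $N\subseteq M$ and be transitive on its vertices, on its unordered adjacent pairs, and on its ordered independent pairs. Suppose that $N$ is not multipartite, and that its vertices have infinitely many neighbours and non-neighbours in $N$. If $u\parallel v$ in $N$, then infinitely many vertices of $N$ are adjacent to $u$ and not to $v$.
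\end{lemma}

\begin{proof}
Suppose not. Then the neighbourhoods in $N$ of independent vertices have finite symmetric difference. As $N$ is not multipartite, the same holds for some, hence all, adjacent pairs. Let $e$ bound the sizes of these differences. Take a set $X$ of $n$ neighbours, and a set $Y$ of $n$ non-neighbours, of one vertex of $N$. Each vertex of $Y$ has at least $n-e$ neighbours in $X$, and each vertex of $X$ has at most $e$ in $Y$. This is impossible for $n>2e$.
\end{proof}

\begin{lemma}\label{Dinf}
If $u\parallel v$, then $D(u,v)$ is infinite.
\end{lemma}

\begin{proof}
By Lemmas~\ref{acl} and~\ref{differ} we may assume that $M$ is a multipartite a-digraph. Suppose that $|D(u,v)|=e$ is finite for independent pairs. By (A) we have $e>0$, so we may take $u\to z\to v$. An automorphism mapping $(u,z)$ to $(z,v)$ interchanges two parts. Hence $G$ is $2$-transitive on the parts. In particular, given a part $B$, each other part contains a vertex which is not constant on $B$. If $B$ is finite there are infinitely many parts, which contradicts the finiteness of $e$.

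So the parts are infinite. Take two of them, $B$ and $B'$. By Ramsey's theorem and $2$-transitivity, there are $n$-sets $X,X'\subseteq B$ and $Z,Z'\subseteq B'$ with all arcs present from $X$ to $Z$ and from $Z'$ to $X'$. Comparing with a vertex of $X$, each vertex of $X'$ has at least $n-e$ out-neighbours in $Z$. Comparing with a vertex of $Z'$, each vertex of $Z$ has at least $n-e$ out-neighbours in $X'$. This is impossible for $n>2e$.
\end{proof}

If $\{b,y,c\}$ is an independent $3$-set, say that $y$ lies \emph{between} $b$ and $c$ when $(b,y,c)$ has no witness at all. Call $M$ \emph{linear} if it has an independent set on which this is the betweenness relation of an order of type $\QQ$. A linear $M$ is not $3$-homogeneous.

\begin{lemma}\label{dichotomy}
If $M$ has an infinite independent set and is not linear, then every bijection between finite independent sets extends to an automorphism.
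\end{lemma}

\begin{proof}
Take an independent indiscernible sequence $I$ indexed by $\QQ$. If its increasing triples have witnesses, apply Lemma~\ref{total} and set-homogeneity.

Otherwise the middle term of each increasing triple lies between the other two. By Lemma~\ref{Dinf}, some $z$ is not constant on $I$. Its colour classes in $I$ are convex, so the first and last are distinct and infinite. Thus $z$ shows, by indiscernibility, that neither outer term of an increasing triple lies between the other two. So $M$ is linear.
\end{proof}

\section{Proof of Theorem~\ref{main}: tight triples}

\subsection{Triples whose colour is an arc}

\begin{proposition}\label{arcs}
If $M$ is an a-digraph, then it does not have tight triples of both colours $\to$ and $\leftarrow$.
\end{proposition}

\begin{proof}
Suppose it does, and write $F(u,v)=\Gamma(u)\cap\Gamma(v)$. Let $(b,y,c)$ be tight with $y\in F(b,c)$. By set-homogeneity, $(b,y',c)$ is tight for every $y'\in F(b,c)$. So each vertex of $F(b,c)$ has an arc to all but at most $d$ of the others. Counting arcs in finite subsets shows that $F(b,c)$ is finite.

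Suppose that $b,c$ are adjacent. Then each $\Gamma(u)$ has finite out-degree, and hence finite components. So for each arc $u\to v$ there are only finitely many $w$ with $u\to w\to v$. Thus the infinite set $\Gamma^*(y)$ has finite out-degree, and hence finite components. Almost all its vertices are therefore independent of $b$ and $c$, and so are witnesses, a contradiction.

Thus $b\parallel c$. It follows that for every independent pair $u,v$ the set $F(u,v)$ is finite and non-empty, and $(u,y',v)$ is tight for each $y'\in F(u,v)$. In particular no set $\Gamma^*(y')$ contains an infinite independent set. The same argument with arcs reversed shows that
\begin{itemize}
\item[(1)] independent pairs have finitely many common in-neighbours;
\item[(2)] no set $\Gamma(v)$ contains an infinite independent set.
\end{itemize}

The group $G_b$ is transitive on the infinite set $\Gamma(b)$. By Neumann's separation lemma \cite{N}, a finite subset of an infinite orbit has infinitely many pairwise disjoint translates. Apply this to $F(b,c)$. By Ramsey's theorem and compactness we obtain a sequence $((w_j,y_j):j\in\mathbb Z)$, indiscernible over $b$, such that $w_j\parallel b$, $y_j\in F(b,w_j)$, and the sets $F(b,w_j)$ are pairwise disjoint. By (2), after reversing the indexing if necessary, $y_j\to y_k$ for $j<k$. For $k\neq0$ we have $y_k\to w_0$ or $y_k\parallel w_0$, and which of these holds depends only on the sign of $k$.

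\medskip\noindent\textbf{Case 1:} \emph{The same alternative holds for both signs.}

Then $(y_{-1},y_1,y_2,\dots)$ is a strand over $\{b,w_0\}$. By Lemma~\ref{strand}(i), its increasing pairs lie in one orbit of $G_{bw_0}$, a group which preserves $F(b,w_0)$. As $F(b,w_0)$ is finite, some such pair is distinguished by none of its vertices. So this holds for every such pair, contradicting $y_{-1}\to y_0\to y_1$.

\medskip\noindent\textbf{Case 2:} \emph{$y_k\to w_0$ for $k<0$, and $y_k\parallel w_0$ for $k>0$.}

The independent pair $w_0,y_1$ then contradicts (1).

\medskip\noindent\textbf{Case 3:} \emph{$y_k\parallel w_0$ for $k<0$, and $y_k\to w_0$ for $k>0$.}

The set $\{y_{-2},y_{-1},w_0\}$ consists of an arc and an isolated vertex, and has the common out-neighbour $y_0$. So every set of this isomorphism type has a common out-neighbour. The sets $\{w_j,w_k,b\}$ with $j\neq k$ have none, so the $w_j$ are pairwise independent. Since $y_0\to w_j$ for $j<0$, all these $w_j$ are witnesses for the tight triple $(b,y_0,w_0)$. This is a contradiction.
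\end{proof}

\subsection{Triples of colour $\parallel$}

The first lemma will be needed again in Section 5.

\begin{lemma}\label{lines}
Suppose that $M$ has an infinite independent set. Let $A$ be a finite independent set, possibly empty, whose setwise stabiliser is transitive on $N=\Lambda(A)$. If $N\cap\Lambda(v)$ is multipartite for each $v\in N$, then $N$ is multipartite.
\end{lemma}

\begin{proof}
For $u\parallel v$ in $N$, call $\{u,v\}\cup(N\cap\Lambda(u)\cap\Lambda(v))$ a \emph{line}. By hypothesis it is independent, so it is the unique maximal independent subset of $N$ containing $u$ and $v$. It is infinite, since by set-homogeneity $A\cup\{u,v\}$ lies in an infinite independent set. Two distinct lines share at most one vertex, and a vertex of $N$ outside a line is independent of at most one vertex on it.

By Ramsey's theorem, any two distinct lines contain disjoint $2$-sets $X,X'$, one in each line, with $x\to x'$ for all $x\in X$ and $x'\in X'$. The sets $A\cup X\cup X'$ are all isomorphic, and in each of them $A$ is the set of isolated vertices. So the stabiliser of $A$ is transitive on unordered pairs of lines.

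If no two lines meet, then $N$ is multipartite. Otherwise any two lines meet, and every vertex lies on at least two lines. Let $L\cap L'=\{v\}$ and $u\in L\setminus\{v\}$. A second line through $u$ meets $L'$ in a vertex $w\notin L$. Then $w$ is independent of both $u$ and $v$, a contradiction.
\end{proof}

\begin{proposition}\label{adjacent}
If $M$ is not linear, then there is no tight triple $(b,y,c)$ of colour $\parallel$ with $b,c$ adjacent.
\end{proposition}

\begin{proof}
Suppose there is one. Then all triples of this form are tight, and $M$ is not multipartite. No set $\Lambda(v)$ contains a chain of size $d+3$: if $u,u'$ were its first two terms, the others would be witnesses for $(u,v,u')$. As $\Lambda(v)$ is infinite, $M$ has an infinite independent set, and Lemma~\ref{dichotomy} applies.

Let $A$ be a finite independent set. By Lemma~\ref{dichotomy}, its setwise stabiliser is transitive on the vertices and on the ordered independent pairs of $\Lambda(A)$. It is also transitive on the adjacent pairs $\{u,u'\}$ of $\Lambda(A)$, because $A$ is the set of isolated vertices of $A\cup\{u,u'\}$. Each vertex of $\Lambda(A)$ has infinitely many non-neighbours in $\Lambda(A)$.

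We claim that $\Lambda(A)$ is not multipartite, and that its vertices have infinitely many neighbours in it. This holds for $A=\varnothing$. It passes from $A$ to $A\cup\{v\}$, for $v\in\Lambda(A)$, by Lemmas~\ref{lines} and~\ref{differ} respectively.

Now take $|A|=k\geq1$ and $z\in\Lambda(A)$. Chains in $\Lambda(A)$ have bounded size, so $z$ has $k$ independent neighbours in $\Lambda(A)$. Thus $z$ is adjacent to exactly half of an independent $2k$-set. As $k$ is arbitrary, Lemma~\ref{dichotomy} shows that every subset of a finite independent set $X$ is the set of neighbours in $X$ of some vertex outside $X$.

Take an independent set $\{x_S:S\subseteq\{1,\dots,n\}\}$ of size $2^n$, and vertices $z_1,\dots,z_n$ outside it such that $z_i$ is adjacent to $x_S$ exactly when $i\in S$. The $z_i$ are distinct and lie in $\Lambda(x_\varnothing)$. So if $n$ is large, some $d+2$ of them are independent, say $z_1,\dots,z_{d+2}$. Put $S=\{2,\dots,d+2\}$. The triple $(z_1,x_S,x_{\{1\}})$ is of the form in the statement, so is tight. But it has the $d+1$ witnesses $z_i$ with $i\in S$, a contradiction.
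\end{proof}

\begin{proposition}\label{independent}
If $M$ is not linear, then there is no tight triple $(b,y,c)$ with $\{b,y,c\}$ independent.
\end{proposition}

\begin{proof}
Suppose that $(b,y,c)$ is such a triple. For $u\parallel v$ put $L(u,v)=\{u,v\}\cup(\Lambda(u)\cap\Lambda(v))$.

\medskip\noindent\emph{Claim 1.} If $M$ has no infinite independent set, then each $L(u,v)$ is finite and independent.

\smallskip
Each vertex in the $G_{bc}$-orbit of $y$ has at most $d$ neighbours in $\Lambda(b)\cap\Lambda(c)$. This orbit contains no infinite independent set, so it is finite. By Lemma~\ref{acl}(i), every independent $3$-set lies in the algebraic closure of any two of its members. So $L(u,v)$ is finite.

Suppose that $w,w'\in\Lambda(u)\cap\Lambda(v)$ are adjacent, so that $M$ is not multipartite. We have $w'\in\acl(u,v)=\acl(u,w)$. By Lemma~\ref{acl}(i), $\acl(u,w)$ contains every vertex of $\Lambda(u)$ adjacent to $w$. It also contains those independent of $w$. So $\Lambda(u)$ is finite, contrary to Lemma~\ref{acl}(iii).

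\medskip\noindent\emph{Claim 2.} On each independent $3$-set, almost every vertex is constant or injective.

\smallskip
It suffices to treat $\{b,y,c\}$. If $M$ has an infinite independent set, then every ordering of $\{b,y,c\}$ is tight by Lemma~\ref{dichotomy}, and the claim follows.

Otherwise, by Claim 1, the finite set $L=L(b,c)$ is the unique maximal independent set containing any two of its vertices. So an automorphism $g$ taking $\{b,c\}$ to $\{b,y\}$ preserves $L$. By tightness, $g(D(b,c))=D(b,y)$ is almost contained in $D(b,c)$. Some positive power of $g$ fixes $b$ and $c$, so these two sets are almost equal. The same holds for $D(c,y)$ and $D(b,c)$. Hence almost every vertex lies in all three sets or in none, as required.

\medskip
There are at most three colours. So by Claim 2, almost every vertex would be constant on an independent $4$-set, contrary to Lemma~\ref{Dinf}. Thus \emph{$M$ has no independent $4$-set}. By Claim 1, each independent pair $u,v$ lies in a unique independent $3$-set $L(u,v)=\{u,v,u\circ v\}$. By Claim 2 and Lemma~\ref{Dinf}, infinitely many vertices are injective on this set. In particular $M$ is an a-digraph and $\Lambda(v)$ is infinite.

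Let $z_0$ be injective on $L(b,c)$, and suppose that $z$ distinguishes an independent pair $u,v$. There is an isomorphism taking $z$ to $z_0$ and $u,v$ into $L(b,c)$. The digraph $\{z,u,v\}$ is rigid, so this isomorphism extends to an automorphism. Hence $z$ is injective on $L(u,v)$. Thus \emph{every} vertex outside $L(u,v)$ is constant or injective on it.

Define $\omega(x,x')\in\mathbb Z/3\mathbb Z$ to be $1$ if $x\to x'$, $-1$ if $x'\to x$, and $0$ otherwise. The last paragraph gives
\begin{equation}\label{sum}
\omega(z,u\circ v)=-\omega(z,u)-\omega(z,v)\qquad\text{for all $z\in M$ and $u\parallel v$.}\tag{$*$}
\end{equation}

\medskip\noindent\emph{Claim 3.} $\Lambda(C)$ is infinite for every finite chain $C$.

\smallskip
Each $\Lambda(v)$ contains arbitrarily long chains. The size of $\Lambda(C)$ depends only on $|C|$, and does not increase with $|C|$. If the claim fails, it therefore takes the same finite value for $|C|=n$ and $|C|=n+1$, for some $n\geq1$.

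Take adjacent vertices $v,z$, and a chain $C\subseteq\Lambda(v)$ of size $n$ on which $z$ is constant. By \eqref{sum}, $C'=\{u\circ v:u\in C\}$ is another such chain, and $z$ is adjacent to the vertices of at least one of $C,C'$, say $C$. Then $C\cup\{z\}$ is a chain, and $\Lambda(C\cup\{z\})\subseteq\Lambda(C)\setminus\{v\}$. This contradicts the choice of $n$.

\medskip
By Claim 3 there are chains $(u_1,\dots,u_4)$ and $(v_1,\dots,v_4)$ with $u_i\parallel v_j$ for all $i,j$. Put $p_i=u_i\circ v_{5-i}$. By \eqref{sum}, $\omega(u_k,p_i)=0$ exactly when $k=i$, so the $p_i$ are distinct. Also
\[
\omega(p_i,p_j)=\omega(u_i,u_j)+\omega(v_{5-i},v_{5-j})=0.
\]
So $\{p_1,\dots,p_4\}$ is an independent $4$-set, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}: the linear case}

It remains to prove the following.

\begin{proposition}\label{linear}
An a-digraph satisfying {\rm(A)} is not linear.
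\end{proposition}

Suppose, until this is proved, that $M$ is a linear a-digraph. Each finite independent set can be mapped by an automorphism into the set in the definition of linearity. So on every independent set, betweenness is that of a linear order, and the colour classes of any outside vertex are convex. Moreover, any independent pair can be extended by a vertex between its two members, or by a vertex beyond either of them.

Fix a vertex $y$. For $u,v\in\Lambda(y)$, write $u\prec v$ if $u\parallel v$ and $u$ lies between $y$ and $v$. The definition of betweenness gives
\begin{equation}\label{down}
\text{if $u\prec v$, $w\in\Lambda(y)\setminus\{u\}$ and $w\parallel v$, then $w\parallel u$.}\tag{$**$}
\end{equation}
If $u\prec v\prec w$, or if $u,w$ are distinct and below $v$, then $\{y,u,v,w\}$ is independent by \eqref{down}. It follows that $\prec$ is a partial order in which the elements below any vertex are linearly ordered. Having a common lower bound is therefore an equivalence relation on $\Lambda(y)$. Call its classes \emph{branches}.

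If $u\parallel v$ are incomparable, then $y$ lies between them. They are then in different branches, since a common lower bound would lie on both sides of $y$ in an independent $4$-set. We deduce the following.
\begin{itemize}
\item Incomparable vertices in one branch are adjacent.
\item Each vertex of $\Lambda(y)$ is independent of some vertex in another branch.
\item No three vertices from distinct branches are pairwise independent.
\end{itemize}
By $2$-homogeneity, $G_y$ is transitive on $\Lambda(y)$.

The next proof adapts the comparison of transitive tournaments inside a semilinear order which is used in \cite[Section 6]{GMPR}.

\begin{lemma}\label{branch}
Each branch is linearly ordered by $\prec$, and so is independent.
\end{lemma}

\begin{proof}
Suppose that $s,t$ are incomparable and in one branch. By transitivity of $G_y$, above each vertex there are two incomparable vertices, and hence an infinite antichain. Antichains in a branch are tournaments. By Ramsey's theorem, after interchanging $s$ and $t$ if necessary, there is an antichain $\{s_1,s_2,t_1,t_2\}$ with $s\prec s_i$ and $t\prec t_i$, which is linearly ordered by $\to$ in the order listed.

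By set-homogeneity and rigidity, some automorphism maps $(y,s_1,s_2,t_1)$ to $(y,s_2,t_1,t_2)$. The image $e$ of $s$ lies below $s_2$ and $t_1$, but not below $t_2$. Now $e$ and $t$ are comparable, as both lie below $t_1$. Since $e$ is not below $t_2$, we get $t\prec e\prec s_2$. But then $s$ and $t$ are comparable, a contradiction.
\end{proof}

\begin{lemma}\label{multi}
$M$ is multipartite.
\end{lemma}

\begin{proof}
Suppose first that between some two branches there is both an arc and an independent pair. As $G_y$ is transitive on the arcs in $\Lambda(y)$, there is then an independent pair between any two branches. By \eqref{down}, sufficiently low vertices of three branches would be pairwise independent. So there are exactly two branches, $R$ and $R'$.

By transitivity, each $w\in\Lambda(y)$ has non-neighbours, in-neighbours and out-neighbours in the other branch. These form three convex segments, and the non-neighbours come first. Let $p$ be the colour from $w$ to the middle segment, so that $p^*$ is the colour to the final segment. By transitivity, $p$ does not depend on $w$.

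Take independent $w\in R$ and $w'\in R'$. Choose $v'\succ w'$ with $\rho(w,v')=p$, and $v\succ w$ with $\rho(w',v)=p$. As $\rho(v',w)=p^*$, the vertex $w$ lies in the final segment determined by $v'$, and so $\rho(v',v)=p^*$. Symmetrically $\rho(v,v')=p^*$, which is impossible.

Hence any two branches are completely adjacent or completely independent. Suppose that $u\parallel u'\parallel u''$ in $\Lambda(y)$ with $u,u''$ adjacent. Then these vertices lie in three distinct branches. So $y$ lies between $u'$ and $u$, and between $u'$ and $u''$. Thus $y$ is a common lower bound of $u$ and $u''$ in $\Lambda(u')$, which contradicts Lemma~\ref{branch} applied at $u'$. So $\Lambda(y)$ is multipartite, and Lemma~\ref{lines} with $A=\varnothing$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
The parts of $M$ are infinite, and betweenness determines two opposite linear orders on each of them. By Lemma~\ref{Dinf} and convexity, some vertex has two in-neighbours and two out-neighbours in one part. By set-homogeneity on $3$-sets, it follows that each vertex $z$ outside a part $B$ has both in-neighbours and out-neighbours in $B$. Thus $z$ selects one of the two orders on $B$, namely the one in which its in-neighbours come first. Say that two vertices \emph{agree on $B$} if they select the same order. Vertices which agree on $B$ have a common in-neighbour in $B$.

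Among three vertices of another part, two agree on $B$. By set-homogeneity, any two independent vertices with a common in-neighbour in $B$ therefore agree on $B$. Now let $x\in B$ lie between $x'$ and $x''$. By $2$-homogeneity there are $z,z'$ with $x\to z\to x'$ and $x\to z'\to x''$. These disagree on $B$, so they are adjacent. By set-homogeneity again, adjacent vertices with a common in-neighbour in $B$ disagree on $B$. Consequently \emph{any two adjacent vertices outside a part disagree on it}.

It follows that there are at most three parts. The transitive triangle $\{x,z,z'\}$ shows that there are exactly three. Label the parts $B_0,B_1,B_2$ and the vertices of this triangle $x_i\in B_i$, so that
\[
x_2\to x_0\to x_1,\qquad x_2\to x_1.
\]
All vertices of $B_1$ select one order on $B_0$, and all vertices of $B_2$ select the other. By $2$-homogeneity, some automorphism fixes $x_0$ and reverses $B_0$. It must interchange $B_1$ and $B_2$. So there are $x_1'\in B_1$ and $x_2'\in B_2$ with
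\[
x_1'\to x_0\to x_2',\qquad x_1'\to x_2'.
\]
On $B_1$, the vertex $x_0$ puts $x_1'$ before $x_1$. So $x_2$ puts $x_1'$ after its out-neighbour $x_1$, whence $x_2\to x_1'$. On $B_2$, the vertex $x_0$ puts $x_2$ before $x_2'$. So $x_1'$ puts $x_2$ after its out-neighbour $x_2'$, whence $x_1'\to x_2$. This is a contradiction.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
The listed structures are set-homogeneous by Fact~\ref{known}. Conversely, let $M$ be set-homogeneous. By Fact~\ref{known} we may assume that $M$ is infinite and $2$-homogeneous, and also $3$-homogeneous if it is a graph. We show that $M$ is homogeneous.

Suppose first that (A) holds. Then $M$ is not linear: for graphs this follows from $3$-homogeneity, and for a-digraphs it is Proposition~\ref{linear}. By Propositions~\ref{adjacent} and~\ref{independent}, no tight triple has colour $\parallel$. If $M$ is a graph, the same applies to its complement, so there are no tight triples at all. If $M$ is an a-digraph, Proposition~\ref{arcs} deals with the other two colours. In either case $M$ is homogeneous by Theorem~\ref{criterion}.

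Infinite set-homogeneous tournaments satisfy (A). With Fact~\ref{known}(i), this shows that all countable set-homogeneous tournaments are homogeneous.

Now suppose that (A) fails. If $M$ is disconnected, then transitivity on independent pairs shows that no component contains such a pair. So if $M$ is a graph, it or its complement is a disjoint union of complete graphs of one size, and $M$ is homogeneous. If $M$ is an a-digraph, it is $\overline K_n[T]$ or $T[\overline K_n]$ for a tournament $T$. In both cases $T$ inherits set-homogeneity from $M$, so is homogeneous. Hence $M$ is homogeneous too. \qed

\section{Concluding remarks}

Theorem~\ref{criterion} allows $G$ to be a proper subgroup of $\Aut(M)$, while its condition on tight triples depends only on $M$. We have verified that condition for every homogeneous graph or a-digraph satisfying (A). For these structures, therefore, each subgroup which acts set-homogeneously is dense in $\Aut(M)$; compare \cite[Problem 2]{GMPR}.

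Part (iii) of \cite[Theorem 1.1]{GMPR} concerns finite s-digraphs, and we have not extended that list to the infinite case. Theorem~\ref{criterion} does apply to s-digraphs, so an infinite non-homogeneous example must contain a tight triple. However, Sections 3--5 rely on there being only two kinds of unordered pair.

\begin{problem}
Determine the countably infinite s-digraphs which are set-homogeneous but not homogeneous.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AHM} A. Assari, N. Hosseinzadeh and D. Macpherson, \emph{Set-homogeneous hypergraphs}, arXiv:2202.09613.

\bibitem{Ch} G. Cherlin, \emph{The classification of countable homogeneous directed graphs and countable homogeneous $n$-tournaments}, Mem. Amer. Math. Soc. 131 (1998), no. 621.

\bibitem{DGMS} M. Droste, M. Giraudet, H. D. Macpherson and N. Sauer, \emph{Set-homogeneous graphs}, J. Combin. Theory Ser. B 62 (1994), 63--95.

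\bibitem{E} H. Enomoto, \emph{Combinatorially homogeneous graphs}, J. Combin. Theory Ser. B 30 (1981), 215--223.

\bibitem{GMPR} R. Gray, D. Macpherson, C. E. Praeger and G. F. Royle, \emph{Set-homogeneous directed graphs}, J. Combin. Theory Ser. B 102 (2012), 474--520. Numbering as in arXiv:1011.4216.

\bibitem{L} A. H. Lachlan, \emph{Countable homogeneous tournaments}, Trans. Amer. Math. Soc. 284 (1984), 431--461.

\bibitem{LW} A. H. Lachlan and R. E. Woodrow, \emph{Countable ultrahomogeneous undirected graphs}, Trans. Amer. Math. Soc. 262 (1980), 51--94.

\bibitem{LYZ} C. H. Li, F.-G. Yin and J.-X. Zhou, \emph{The finite $k$-set homogeneous graphs}, arXiv:2602.19882.

\bibitem{N} P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. (Basel) 27 (1976), 3--17.

\bibitem{R} C. Ronse, \emph{On homogeneous graphs}, J. London Math. Soc. (2) 17 (1978), 375--379.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Cambridge University Press, 2012.

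\end{thebibliography}
\end{document}
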